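\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cube}{\{-1,1\}^n}
\newcommand{\bsa}{\mathbf{BSA}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Boolean surface area of algebraic sets]{Sharp estimates for the Boolean surface area\\ of algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

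\begin{abstract}
Kane proved that a hypersurface of degree $d$ has Gaussian surface area $O(d)$ in every dimension. For polynomial inequalities on the discrete cube no dimension-free bound is possible, even when $d=1$. We show that one holds for polynomial equations. If $Z\subseteq\cube$ is the common zero set of any number of complex polynomials of degree at most $d$, then its one-sided Talagrand boundary satisfies
\[
\bE\sqrt{h_Z}\le Cd .
\]
We also prove a Schwartz--Zippel lemma for random restrictions. If each variable stays free with probability $r$, then every polynomial $q$ of degree $d$ satisfies
\[
\bP[q\ne0]\ge(1-12d\sqrt r)\,\bP[q_\rho\not\equiv0].
\]
Both estimates are optimal up to absolute constants. They come from a bound, linear in the degree, on half a derivative of a bounded rational function. That bound also applies to rational approximation and to eigenspaces of local Hamiltonians. Finally, for every polynomial threshold function $f$ of degree $d$ we prove $\bP[s_f\ge m]\le Cd^2/\sqrt m$, and hence $\bsa[f]\le Cd^2\log(en)$.
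\end{abstract}

\subjclass[2020]{42C10 (primary), 06E30, 60C05, 47B47}
\keywords{Boolean surface area, algebraic sets, random restrictions, polynomial threshold functions}

\maketitle

\section{Introduction}

This paper determines, up to an absolute constant, how large the Talagrand boundary of a set cut out of the discrete cube by equations of degree $d$ can be.

\subsection*{Boolean surface area}
For $x\in\cube$ and $U\subseteq[n]$, let $x^{\oplus U}$ be $x$ with the coordinates in $U$ negated. We write $x^{\oplus j}$ when $U=\{j\}$, and $D_jf(x)=(f(x)-f(x^{\oplus j}))/2$. The point $x$ is uniformly distributed unless we fix it. Throughout, $d\ge1$ is an integer and $c,C$ are positive absolute constants that may change from line to line.

Talagrand \cite{T} measures the boundary of $A\subseteq\cube$ by $\bE\sqrt{h_A}$, where
\[
h_A(x):=\one_A(x)\cdot\#\{j:x^{\oplus j}\notin A\}.
\]
For $f:\cube\to\{-1,1\}$ and $A=\{f=1\}$, the sensitivity of $f$ is $s_f=h_A+h_{A^c}$, and the \emph{Boolean surface area} of $f$ is
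\[
\bsa[f]:=\bE\sqrt{s_f}=\bE\sqrt{h_A}+\bE\sqrt{h_{A^c}} .
\]
We shall also use a spectral quantity with the same scaling. For $G$ on the cube with values in a Hilbert space, put
\[
\En(G):=\sum_{S\subseteq[n]}\sqrt{|S|}\,\|\widehat G(S)\|^2 .
\]
This is the squared $L^2$ norm of half a derivative of $G$. Matrices always carry the unnormalized Hilbert--Schmidt norm.

\subsection*{The Boolean surface area of algebraic sets}
A \emph{polynomial threshold function} (PTF) of degree $d$ is a function $f=\sgn(p)$ with $p$ real and $\deg p\le d$. Kane \cite{DKgauss} showed that its Gaussian surface area is at most $d/\sqrt{2\pi}$. On the cube, Kane \cite{DK} found the correct power of $n$ in the average sensitivity, and OpenAI \cite{GLsol} recently proved the asymptotic Gotsman--Linial conjecture
\begin{equation}\label{GL}
\bE s_f\le 8d\sqrt n .
\end{equation}
Less is known about surface area. Chang, Slote, Tseng, Volberg and Zhang \cite{CSTVZ} (see also \cite{TV}) used the restriction lemma of Kabanets, Kane and Lu \cite{KKL} to prove
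\begin{equation}\label{old}
\bP[s_f\ge m]\le\frac{C(\log m)^{K_d}}{\sqrt m}\quad(m\ge 2),\qquad \bsa[f]\le32(\log(en))^{2K_d+1},
\end{equation}
where $K_d=O(d^2)$. They left open the right dependence on $d$ and on $\log n$. Some dependence on $n$ is unavoidable, since a halfspace can have Boolean surface area of order $\sqrt{\log n}$ \cite{KOS}.

Call $Z\subseteq\cube$ an \emph{algebraic set of degree $d$} if $Z=\{F=0\}$ for some $F:\cube\to\C^a$ whose coordinates have degree at most $d$. There is no condition on the number $a$ of equations or on their coefficients. Our first result is that Kane's bound holds on the cube for such sets.

\begin{theorem}\label{thm:main}
Every algebraic set $Z\subseteq\cube$ of degree $d$ satisfies
\[
\bE\sqrt{h_Z}\le 244\,d .
\]
\end{theorem}

Next, let $\rho\sim R_r$ be the random restriction in which each variable independently stays free with probability $r$ and otherwise receives a uniform sign. A nonzero polynomial of degree $d$ may vanish on all but a $2^{-d}$ fraction of the cube. After a restriction with $r\ll d^{-2}$ this no longer happens: a polynomial that survives is typically nonzero almost everywhere.

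\begin{theorem}\label{thm:restriction}
Let $F:\cube\to\C^a$ have degree at most $d$, and let $0<r<1$. Then
\begin{equation}\label{SZ}
\bP_x[F(x)\ne0]\ge(1-12d\sqrt r)\,\bP_{\rho\sim R_r}[F_\rho\not\equiv0].
\end{equation}
Equivalently, conditioned on $F_\rho\not\equiv0$, the function $F_\rho$ vanishes at a uniform point of its subcube with probability at most $12d\sqrt r$.
\end{theorem}

The lemma of \cite{KKL} concludes that a restriction is close to a constant. Theorem~\ref{thm:restriction} concerns exact vanishing on an entire subcube. Its error is relative, so it remains informative when $\bP[F\neq 0]$ is exponentially small. It also needs no rank hypothesis of the kind used in the polynomial Littlewood--Offord problem \cite{MNV,Gre}. One consequence is that supports of polynomials are poor vertex expanders.

\begin{corollary}\label{cor:expansion}
If $Z$ is an algebraic set of degree $d$ and $m\ge1$, then
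\[
\bP[h_Z\ge m]\le C\Big(\frac d{\sqrt m}+\frac{d^2}m\Big)\bP[Z^c].
\]
In particular, at most $Cd^2|Z^c|$ points of $Z$ have a neighbor outside $Z$.
\end{corollary}

The key input for both theorems is the following estimate.

\begin{theorem}\label{thm:half}
Let $M(x)$ be a matrix of any size whose entries are complex polynomials of degree at most $d$ on $\cube$. Let $\Pi(x)$ be the orthogonal projection onto the range of $M(x)$. Then
\[
\En(\Pi)\le 2d\;\bE\rank M(x).
\]
In particular, $\En(\one_Z)\le 2d\,\bP[Z^c]$ for every algebraic set $Z$ of degree $d$.
\end{theorem}

For a PTF, \eqref{GL} bounds the contribution to $\En$ of each dyadic range of Fourier levels by $O(d)$. All these ranges can contribute at once, as $\En(\mathrm{MAJ}_n)\asymp\log n$. Theorem~\ref{thm:half} says that for equations their sum is $O(d)$, and this is what removes the dimension from Theorem~\ref{thm:main}.

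The proof of Theorem~\ref{thm:half} is a dimension count in the tradition of Smolensky \cite{Smo} and of Aspnes, Beigel, Furst and Rudich \cite{ABFR}. Commutators with the degree filtration are also used in \cite{GLsol}. The model on the circle is Kronecker's theorem that a rational symbol gives a Hankel operator of finite rank; see \cite{Pel}. None of the results above uses \eqref{GL}.

A bound on $\En(\one_Z)$ does not by itself control $h_Z$. The neighbors of $Z$ could form a very small set that noise almost never visits, as happens when $Z^c$ is a Hamming code. To exclude this, we order the coordinates at random and label each $x\in Z$ by the first direction in which it leaves $Z$. The labeling can be read off from a limit of projections as in Theorem~\ref{thm:half}. We then show that noise of rate $1/h_Z(x)$ changes the label of $x$ with constant probability.

\medskip

For polynomial inequalities we obtain the following improvement of \eqref{old}. Here we do use \eqref{GL}.

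\begin{theorem}\label{thm:ptf}
Every PTF $f:\cube\to\{-1,1\}$ of degree $d$ satisfies
\[
\bP[s_f\ge m]\le\frac{Cd^2}{\sqrt m}\quad(m\ge1),\qquad\qquad\bsa[f]\le Cd^2\log(en).
\]
\end{theorem}

Theorems~\ref{thm:main}, \ref{thm:restriction} and \ref{thm:half} are sharp up to absolute constants. We do not expect Theorem~\ref{thm:ptf} to be sharp. The natural bounds for general PTFs are $Cd/\sqrt m$ and $Cd\sqrt{\log(en)}$, and we have not proved them.

Section~\ref{main-proof} contains the proofs of Theorems~\ref{thm:half} and \ref{thm:main}. Section~\ref{restr} treats random restrictions and Section~\ref{ptf} treats general PTFs. Section~\ref{comparison} gives the extremal example. The appendices contain two further applications of the commutator estimate.

\section{Main result and proofs}\label{main-proof}

For $0<\delta\le1/2$, write $U\sim\mu_\delta$ if $U\subseteq[n]$ contains each element independently with probability $\delta$. Then
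\begin{equation}\label{noise}
\bE_{x,\,U\sim\mu_\delta}\|G(x)-G(x^{\oplus U})\|^2=2\sum_S\big(1-(1-2\delta)^{|S|}\big)\|\widehat G(S)\|^2 .
\end{equation}
We need two consequences. First, $1-(1-2\delta)^k\le\min(1,2\delta k)$, and $\int_0^\infty\min(1,2\delta k)\delta^{-3/2}d\delta=4\sqrt{2k}$. Hence
\begin{equation}\label{integral}
\int_0^{1/2}\bE_{x,\,U\sim\mu_\delta}\|G(x)-G(x^{\oplus U})\|^2\,\frac{d\delta}{\delta^{3/2}}\le12\,\En(G).
\end{equation}
Second, $\sqrt k=(2\sqrt\pi)^{-1}\int_0^\infty(1-e^{-tk})t^{-3/2}dt$, so $\En(G)$ is a positive mixture of the quantities \eqref{noise}. Hence
\begin{equation}\label{contraction}
\|G(x)-G(y)\|\le\|G'(x)-G'(y)\|\ \text{ for all }x,y\quad\Longrightarrow\quad\En(G)\le\En(G').
\end{equation}

A \emph{filtration} of a finite-dimensional Hilbert space is an increasing sequence $(P_k)_{k\in\mathbb Z}$ of orthogonal projections that equals $0$ for all small $k$ and $I$ for all large $k$.

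\begin{lemma}\label{lem:rank}
Let $(P_k)$ and $(P'_k)$ be filtrations of $\mathcal H$ and $\mathcal H'$. Suppose that $M:\mathcal H'\to\mathcal H$ satisfies
\begin{equation}\label{band}
(I-P_k)MP'_{k-d}=0,\qquad P_kM(I-P'_{k+d})=0\qquad(k\in\mathbb Z).
\end{equation}
Then the orthogonal projection $\Pi$ onto the range of $M$ satisfies
\[
\sum_k\|P_k\Pi-\Pi P_k\|^2\le d\,\rank M .
\]
\end{lemma}

\begin{proof}
Let $\Pi'$ be the orthogonal projection onto $(\ker M)^\perp$. For any orthogonal projection $P'$ on $\mathcal H'$, the singular values of $\Pi'P'$ are at most one, so
\[
\rank(MP')=\rank(\Pi'P')\ge\|\Pi'P'\|^2=\tr(\Pi'P').
\]
Consider $Q_k=\Pi P_k\Pi$ as an operator on the range of $M$, a space of dimension $\tr\Pi'$. By \eqref{band}, $Q_k$ is the identity on the range of $MP'_{k-d}$ and vanishes on the range of $M(I-P'_{k+d})$. The number of its eigenvalues in $(0,1)$ is therefore at most
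\[
\tr\Pi'-\tr(\Pi'P'_{k-d})-\tr\big(\Pi'(I-P'_{k+d})\big)=\tr\big(\Pi'(P'_{k+d}-P'_{k-d})\big).
\]
Each such eigenvalue contributes at most $1/4$ to $\tr(Q_k-Q_k^2)$, and the others contribute nothing. Thus
\[
\|P_k\Pi-\Pi P_k\|^2=2\tr(Q_k-Q_k^2)\le\tfrac12\tr\big(\Pi'(P'_{k+d}-P'_{k-d})\big).
\]
Now sum over $k$, using $\sum_k(P'_{k+d}-P'_{k-d})=2d\,I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $M$ act by pointwise multiplication on vector-valued functions on the cube. This operator has rank $2^n\bE\rank M(x)$, and its range projection is multiplication by $\Pi(x)$. Let $P_k$ and $P'_k$ project onto the functions of degree at most $k$. Multiplication by a character of degree at most $d$ changes the degree of a character by at most $d$, so \eqref{band} holds.

In the basis of characters, the $(T,T')$ block of $\Pi$ is $\widehat\Pi(T\triangle T')$. The commutator with $P_k$ multiplies this block by $\pm1$ if exactly one of $|T|,|T'|$ is at most $k$, and by $0$ otherwise. Consequently
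\[
\sum_k\|P_k\Pi-\Pi P_k\|^2=\sum_S\|\widehat\Pi(S)\|^2\sum_T\big||T\triangle S|-|T|\big|=2^n\sum_S\beta_{|S|}\|\widehat\Pi(S)\|^2,
\]
where $\beta_w:=\bE|x_1+\dots+x_w|$. The sum $x_1+\dots+x_w$ has second moment $w$ and fourth moment at most $3w^2$, so H\"older's inequality gives $\beta_w\ge\sqrt{w/3}$. The main assertion follows from Lemma~\ref{lem:rank}. For $Z=\{F=0\}$, take $M$ to be $F$ written as a row. Then $\Pi=1-\one_Z$.
\end{proof}

The next lemma shows that a whole chain of algebraic sets costs no more than a single one.

\begin{lemma}\label{lem:chain}
Let $Z_0\supseteq Z_1\supseteq\dots\supseteq Z_K$ be algebraic sets of degree $d$. Put $L_0=Z_0^c$ and $L_k=Z_{k-1}\setminus Z_k$ for $k\ge1$. Then
\[
\sum_{k=0}^K\En(\one_{L_k})\le2d\,\bP[Z_K^c].
\]
\end{lemma}

\begin{proof}
Write $Z_k=\{F_k=0\}$. For $\lambda>0$, apply Theorem~\ref{thm:half} to the single column with blocks $F_0,\lambda F_1,\dots,\lambda^KF_K$. Its rank at $x$ is $\one_{Z_K^c}(x)$. As $\lambda\to0$, its range projection converges to some $\Pi(x)$, and $\En(\Pi)\le 2d\,\bP[Z_K^c]$.

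We have $\Pi=0$ on $Z_K$. For $x\in L_k$, the matrix $\Pi(x)$ is the projection onto the vector $F_k(x)$ placed in the $k$-th block. Different blocks are orthogonal, so
\[
\sum_k|\one_{L_k}(x)-\one_{L_k}(y)|^2\le\|\Pi(x)-\Pi(y)\|^2
\]
for all $x,y$. Apply \eqref{contraction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi$ be a uniform permutation of $[n]$, and set
\[
Z_k=\{x\in Z:\ x^{\oplus\pi(i)}\in Z\text{ for all }i\le k\},\qquad0\le k\le n .
\]
These sets form a chain of algebraic sets of degree $d$. By Lemma~\ref{lem:chain}, the vector $G_\pi=(\one_{L_k})_{k=0}^n$ satisfies $\En(G_\pi)\le2d$.

Fix $x$ with $h:=h_Z(x)\ge16$, and let $1/h\le\delta\le1/4$ and $U\sim\mu_\delta$. We claim that
\begin{equation}\label{unstable}
b:=\bP_{\pi,U}\big[G_\pi(x^{\oplus U})=G_\pi(x)\big]\le\frac9{10}.
\end{equation}
Let $H=\{j:x^{\oplus j}\notin Z\}$, and let $j$ be the first element of $H$ in the order $\pi$. Then $j$ is uniform in $H$, and $x\in L_k$ for the $k$ with $\pi(k)=j$. If $x^{\oplus U}\in L_k$ as well, then $x^{\oplus U}\in Z$ and $(x^{\oplus U})^{\oplus j}\notin Z$.

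The first of these conditions gives $\bP[x^{\oplus U}\notin Z]\le1-b$. The second gives, with $X=|U\cap H|$,
\[
\bE\big[X\,\one_{\{x^{\oplus U}\notin Z\}}\big]=\delta\sum_{j\in H}\bP\big[x^{\oplus(U\cup\{j\})}\notin Z\big]\ge\delta h\,(b-\delta).
\]
Moreover $\bE X^2\le\delta h+(\delta h)^2\le2(\delta h)^2$. If $b>9/10$, the Cauchy--Schwarz inequality yields
\[
\frac1{10}>\bP[x^{\oplus U}\notin Z]\ge\frac{(b-\delta)^2}2>\frac15 ,
\]
a contradiction. This proves \eqref{unstable}.

Distinct values of $G_\pi$ are at distance at least one. Therefore
\[
\int_0^{1/2}\bE_{\pi,\,U\sim\mu_\delta}\|G_\pi(x)-G_\pi(x^{\oplus U})\|^2\frac{d\delta}{\delta^{3/2}}\ge\frac1{10}\int_{1/h}^{1/4}\frac{d\delta}{\delta^{3/2}}=\frac{2\sqrt h-4}{10}\ge\frac{\sqrt h}{10}.
\]
Averaging over $x$ and using \eqref{integral}, we get $\bE[\sqrt{h_Z}\,\one_{\{h_Z\ge16\}}]\le240d$. The remaining points contribute at most $4$.
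\end{proof}

\begin{rem}
Theorem~\ref{thm:main} counts the boundary from inside $Z$, and we make no dimension-free claim about $h_{Z^c}$. The theorem does control both sides in two natural cases.

If $f=p/q$ is a Boolean function with $\deg p,\deg q\le d$, then $\{f=1\}$ and $\{f=-1\}$ are both algebraic, so $\bsa[f]\le488d$.

If $f=\sgn(p)$ with $\deg p\le d$, then $s_f(x)\le h_{\{p=v\}}(x)$ for $v=p(x)$. So $\bsa[f]\le244Kd$ whenever $p$ takes at most $K$ values on $\{s_f>0\}$. For instance, $K\le2B+1$ if $p$ is integer-valued and changes by at most $B$ along every edge.
\end{rem}

\section{A restriction lemma for equations}\label{restr}

We free the variables one at a time and split the loss at each step into high and low frequencies. The high frequencies are summed over the steps by Lemma~\ref{lem:chain}. The low frequencies are small because the next variable is random.

\begin{proof}[Proof of Theorem~\ref{thm:restriction}]
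We may assume $r\le1/2$. Let $Z=\{F=0\}$, and for $J\subseteq[n]$ put
\[
Z(J)=\{x:\ x^{\oplus U}\in Z\text{ for all }U\subseteq J\}.
\]
This is an algebraic set of degree $d$ whose indicator does not depend on the coordinates in $J$. Let $\tau_1,\dots,\tau_n$ be independent and uniform on $[0,1]$, and let $J_u=\{j:\tau_j\le u\}$. Then
\[
\kappa:=\bP_{\rho\sim R_r}[F_\rho\not\equiv0]=\bE_\tau\,\bP[Z(J_r)^c].
\]

List $J_r$ as $j_1,\dots,j_K$ in increasing order of $\tau_j$. Put $Z_k=Z(\{j_1,\dots,j_k\})$ and $L_k=Z_{k-1}\setminus Z_k$, so that
\begin{equation}\label{loss}
\kappa-\bP[Z^c]=\bE_\tau\sum_{k=1}^K\bP[L_k].
\end{equation}
The set $L_k$ contains no edge in direction $j_k$, since such an edge would lie in $Z_k$. Hence $\bP[L_k]=2\,\bE|D_{j_k}\one_{L_k}|^2$. Also $D_{j_k}\one_{L_k}=D_{j_k}\one_{Z_{k-1}}$, because $\one_{Z_k}$ does not depend on $x_{j_k}$. Define
\[
\varphi_j(J)=\sum_{S\ni j,\ |S|\le1/r}\widehat{\one_{Z(J)}}(S)^2 .
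\]
Splitting the Fourier expansion of $D_{j_k}\one_{L_k}$ at level $1/r$ gives
\begin{equation}\label{split}
\bP[L_k]\le2\varphi_{j_k}(\{j_1,\dots,j_{k-1}\})+2\sqrt r\,\En(\one_{L_k}).
\end{equation}

For the second term, Lemma~\ref{lem:chain} gives $\bE_\tau\sum_k\En(\one_{L_k})\le2d\kappa$.

For the first term, note that $\varphi_j(J)=0$ when $j\in J$. Thus $\bE\varphi_j(J_u)=(1-u)\bE\varphi_j(J_u\setminus\{j\})$. Conditioning on $\tau_j=u$, we find
\[
\bE_\tau\sum_{k=1}^K\varphi_{j_k}(\{j_1,\dots,j_{k-1}\})=\sum_{j=1}^n\int_0^r\bE\varphi_j(J_u\setminus\{j\})\,du\le2\int_0^r\bE\sum_{j=1}^n\varphi_j(J_u)\,du .
\]
By Theorem~\ref{thm:half},
\[
\sum_{j=1}^n\varphi_j(J)=\sum_{|S|\le1/r}|S|\,\widehat{\one_{Z(J)}}(S)^2\le\frac{\En(\one_{Z(J)})}{\sqrt r}\le\frac{2d}{\sqrt r}\,\bP[Z(J)^c].
\]
Since $Z(J_u)\supseteq Z(J_r)$ for $u\le r$, the expected sum of the terms $\varphi_{j_k}$ is at most $4d\sqrt r\,\kappa$.

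Substituting both estimates into \eqref{split} and \eqref{loss} gives $\kappa-\bP[Z^c]\le12d\sqrt r\,\kappa$, which is \eqref{SZ}. The conditional form follows because a uniform point of the random subcube is uniform in $\cube$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:expansion}]
Take $r=\min\{1/m,(24d)^{-2}\}$. Theorem~\ref{thm:restriction} gives $\kappa\le2\bP[Z^c]$, and then $\kappa-\bP[Z^c]\le24d\sqrt r\,\bP[Z^c]$. A point with $h_Z(x)\ge m$ lies in $Z\setminus Z(J_r)$ with probability at least $1-(1-r)^m\ge rm/2$. Therefore
\[
\bP[h_Z\ge m]\le\frac{48d}{m\sqrt r}\,\bP[Z^c],
\]
which is the claim.
\end{proof}

\section{The bound for general PTFs}\label{ptf}

In this section $f=\sgn(p)$ and $\deg p\le d$. After adding a small constant to $p$, we may assume that $p$ has no zero on the cube. We first show that noise rarely changes the value of $p$ by a constant factor. We then show that it does so at most points of high sensitivity.

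Peres's reduction \cite{YP} (see \cite{DRST} for PTFs) turns \eqref{GL} into the bound
\begin{equation}\label{NS}
\bP_{x,\,U\sim\mu_\delta}\big[\sgn q(x)\ne\sgn q(x^{\oplus U})\big]\le Cd\sqrt\delta
\end{equation}
for every real $q$ of degree at most $d$ and every $0<\delta\le1/2$. We need its vector form.

\begin{lemma}\label{lem:direction}
Let $F:\cube\to\mathbb R^a\setminus\{0\}$ have degree at most $d$, and let $u=F/\|F\|$. Then
\[
\bE_{x,\,U\sim\mu_\delta}\|u(x)-u(x^{\oplus U})\|\le Cd\sqrt\delta .
\]
\end{lemma}

\begin{proof}
Let $g$ be a standard Gaussian vector in $\mathbb R^a$. The probability that $\langle g,F(x)\rangle$ and $\langle g,F(y)\rangle$ have different signs is the angle between $u(x)$ and $u(y)$ divided by $\pi$. This is at least $\|u(x)-u(y)\|/\pi$. Apply \eqref{NS} to $\langle g,F\rangle$ and average over $g$.
\end{proof}

\subsection{The function $\omega$}
Define
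\[
\psi(s,t)=\frac{(s-t)^2}{2(s^2+t^2)},\qquad\omega_\delta(x)=\bE_{U\sim\mu_\delta}\,\psi\big(p(x),p(x^{\oplus U})\big).
\]
The function $\omega_\delta$ is a pointwise relative of the parameter $\alpha(p)$ in \cite{DK}.

\begin{lemma}\label{lem:magnitude}
For $0<\eta<1$ we have $\bP[\omega_\delta\ge\eta]\le C\eta^{-2}d^2\sqrt\delta$.
\end{lemma}

\begin{proof}
Let $b=\lceil2d/\eta\rceil$. If $b\delta>1/2$ the bound is trivial, so assume $b\delta\le1/2$. Form disjoint blocks $U_1,\dots,U_b$ by assigning each coordinate independently to $U_i$ with probability $\delta$ for each $i$, and to no block otherwise. For $I\subseteq[b]$ put $p_I(x)=p(x^{\oplus U_I})$, where $U_I=\bigcup_{i\in I}U_i$. For $j\in B\subseteq[b]$, set
\[
F_B=(p_I)_{I\subseteq B},\qquad\psi_{j,B}=\frac{\sum_{I\subseteq B\setminus\{j\}}(p_I-p_{I\cup\{j\}})^2}{2\|F_B\|^2}.
\]
Then $\psi_{j,\{j\}}(x)=\psi(p(x),p(x^{\oplus U_j}))$. For fixed $x$, the values $p_I(x)$ form a polynomial $q$ of degree at most $d$ on a $b$-dimensional cube. Hence
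\begin{equation}\label{bernstein}
\sum_{j=1}^b\psi_{j,[b]}(x)=\frac{\sum_j\|D_jq\|_2^2}{\|q\|_2^2}\le d .
\end{equation}

We pass from $B=\{j\}$ to $B=[b]$ one block at a time. Let $i\notin B$. The numerator of $\psi_{j,B\cup\{i\}}(x)$ is the sum of the numerators of $\psi_{j,B}$ at $x$ and at $x^{\oplus U_i}$, and the same holds for the denominator. So $\psi_{j,B\cup\{i\}}(x)$ lies between $\psi_{j,B}(x)$ and $\psi_{j,B}(x^{\oplus U_i})$.

Also, $\psi_{j,B}$ is the squared norm of an orthogonal projection of $F_B/\|F_B\|$, so it is a $2$-Lipschitz function of that unit vector. Given the blocks indexed by $B$, the block $U_i$ contains each remaining coordinate independently with probability $\delta/(1-|B|\delta)\le\min(2\delta,1/2)$. Lemma~\ref{lem:direction}, applied in the remaining coordinates, gives
\[
\bE\,|\psi_{j,B\cup\{i\}}-\psi_{j,B}|\le Cd\sqrt\delta .
\]
Adding these up, $\bE|\psi_{j,[b]}-\psi_{j,\{j\}}|\le Cbd\sqrt\delta$.

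Now average \eqref{bernstein} over the blocks. We obtain $\omega_\delta(x)\le d/b+\varepsilon(x)$, where $\varepsilon\ge0$ and $\bE\varepsilon\le Cbd\sqrt\delta$. Since $d/b\le\eta/2$, Markov's inequality finishes the proof.
\end{proof}

\subsection{A single scale}
Put
\[
\gamma_j(x)=\frac{p(x^{\oplus j})}{p(x)}-1,\qquad N_\alpha(x)=\#\{j:|\gamma_j(x)|\ge\alpha\}.
\]
For $\alpha\in\{1,\frac12,\frac14,\dots\}$ and $N\in\{1,2,4,\dots\}$, let $E(\alpha,N)$ be the set of $x$ such that
\[
N\le N_\alpha(x)<2N\qquad\text{and}\qquad N_{\alpha/2^i}(x)\le2^{6i}N_\alpha(x)\quad\text{for all }i\ge1 .
\]

\begin{prop}\label{prop:scale}
$\bP[E(\alpha,N)]\le Cd^2\alpha^{-2}N^{-1/2}$.
\end{prop}

\begin{proof}
Write $E=E(\alpha,N)$ and $L=2/\alpha$. We may assume $N\ge16L^2$. Put $\delta=2L^2/N\le1/8$.

For $x\in E$ let $H=\{j:|\gamma_j(x)|\ge\alpha\}$, and let $\sigma_j=\sgn\gamma_j(x)$. Say that $j\in H$ \emph{persists} at $y$ if $p(x)p(y)>0$ and $\sigma_j\gamma_j(y)\ge\alpha/2$. Let $\ell(x,y)$ be the number of $j\in H$ that do not persist at $y$, and put
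\[
\lambda(x)=\frac1N\,\bE_{U\sim\mu_\delta}\,\ell(x,x^{\oplus U}).
\]

\smallskip
\emph{Step 1: most directions persist.} We prove that
\begin{equation}\label{persist}
\bE[\lambda\,\one_E]\le Cd\sqrt\delta .
\end{equation}
Since $\ell\le2N$, the pairs with $p(x)p(x^{\oplus U})<0$ are covered by \eqref{NS}. For the other pairs, take $T\sim\mu_{1/(4N)}$ and let $u_T$ be the unit vector in the direction of
\[
(\alpha p)^5\cdot\Big(1,\ \big((\gamma_j/\alpha)^5\big)_{j\in T}\Big).
\]
The latter is a nowhere vanishing vector of polynomials of degree at most $5d$. We index its first coordinate by $0$.

For $x\in E$,
\[
\sum_{l\notin H}(\gamma_l(x)/\alpha)^{10}\le\sum_{i\ge1}2N\,2^{6i}\,2^{-10(i-1)}\le140N .
\]
For $j\in H$, let $A_j$ be the event that $T\cap H=\{j\}$ and $\sum_{l\in T\setminus H}(\gamma_l(x)/\alpha)^{10}\le140$. The events $A_j$ are disjoint. By independence and Markov's inequality, each has probability at least $\frac1{4N}\cdot\frac12\cdot\frac34$.

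On $A_j$, consider the linear functional
\[
\phi(u)=\sgn(p(x))\,\big(\sigma_ju_j-u_0/32\big).
\]
With $w=|\gamma_j(x)/\alpha|^5\ge1$, we have $\phi(u_T(x))\ge(w-1/32)/\sqrt{141+w^2}\ge c$. If $p(x)p(y)>0$ and $j$ does not persist at $y$, then $\phi(u_T(y))<0$. It follows that
\[
\bE_T\|u_T(x)-u_T(y)\|\ge c\,\ell(x,y)/N\qquad\text{when }x\in E\text{ and }p(x)p(y)>0 .
\]
Lemma~\ref{lem:direction} now gives \eqref{persist}.

\smallskip
\emph{Step 2: persistent directions move the value of $p$.} Fix $x\in E$ with $\lambda(x)\le1/(16e^4L)$. We prove that
\begin{equation}\label{moves}
\bP_{U\sim\mu_\delta}\Big[\frac{p(x^{\oplus U})}{p(x)}\notin\Big[\frac45,\frac54\Big]\Big]\ge\frac1{4e^4}.
\end{equation}
Choose $H'\subseteq H$ of size $N/2$ on which $\sigma_j$ has a constant value $\sigma$. Let $U_0\sim\mu_\delta$ and $X=|U_0\cap H'|$. Then $X$ is binomial with mean $L^2$, so the event $\mathcal A=\{|X-L^2|\le2L\}$ has probability at least $3/4$.

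On $\mathcal A$, define $U_i=U_{i-1}\cup\{j_i\}$ for $i=1,\dots,L$, where $j_i$ is uniform in $H'\setminus U_{i-1}$. As $L^2+3L\le N/4$, there are at least $N/4$ choices at each step. For $1\le s\le L^2+3L$,
\[
\frac{\bP[X=s-1]}{\bP[X=s]}=\frac s{L^2}\cdot\frac{N/2-L^2}{N/2-s+1}\le\Big(1+\frac3L\Big)\Big(1+\frac1L\Big).
\]
Given its size, $U_i\cap H'$ is a uniform subset of $H'$, and it is independent of $U_i\setminus H'=U_0\setminus H'$. Hence
\begin{equation}\label{density}
\bP[\mathcal A,\ U_i=V]\le e^4\mu_\delta(V)\qquad(0\le i\le L,\ V\subseteq[n]).
\end{equation}

By \eqref{density}, the probability that $\mathcal A$ holds and some $j_i$ fails to persist at $x^{\oplus U_{i-1}}$ is at most $4e^4L\lambda(x)\le1/4$. So with probability at least $1/2$, the event $\mathcal A$ holds and every $j_i$ persists. In that case the ratios $r_i=p(x^{\oplus U_i})/p(x)$ are positive for $i<L$, and
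\[
r_L\ge(1+1/L)^Lr_0\ge2r_0\quad\text{if }\sigma=1,\qquad r_L\le(1-1/L)^Lr_0\le r_0/2\quad\text{if }\sigma=-1 .
\]
Thus $r_0$ or $r_L$ lies outside $[4/5,5/4]$. Applying \eqref{density} with $i=0$ and $i=L$ gives \eqref{moves}.

\smallskip
Outside $[4/5,5/4]$ we have $\psi(1,t)\ge1/82$, so \eqref{moves} implies $\omega_\delta(x)\ge c$. By Lemma~\ref{lem:magnitude}, \eqref{persist} and Markov's inequality,
\[
\bP[E]\le Cd^2\sqrt\delta+CLd\sqrt\delta\le Cd^2L^2N^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Summing the scales}

\begin{proof}[Proof of Theorem~\ref{thm:ptf}]
Suppose $s_f(x)\ge m$. Every sensitive direction has $\gamma_j(x)<-1$, so $N_1(x)\ge m$. Choose a dyadic $\alpha\le1$ that maximizes $\alpha^6N_\alpha(x)$. Then $x\in E(\alpha,N)$ for some dyadic $N\ge m\alpha^{-6}/2$. Proposition~\ref{prop:scale} gives
\[
\bP[s_f\ge m]\le\sum_\alpha\ \sum_{N\ge m\alpha^{-6}/2}\frac{Cd^2}{\alpha^2\sqrt N}\le\frac{Cd^2}{\sqrt m}\sum_\alpha\alpha\le\frac{Cd^2}{\sqrt m}.
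\]
Finally,
\[
\bsa[f]=\sum_{m=1}^n\big(\sqrt m-\sqrt{m-1}\big)\bP[s_f\ge m]\le Cd^2\sum_{m=1}^n\frac1m\le Cd^2\log(en).\qedhere
\]
\end{proof}

\section{Comparison of the upper and lower bounds}\label{comparison}

Let $n\ge16$ be even and $d\le\sqrt n$. Put
\[
q(x)=\prod_{i=1}^d(x_1+\dots+x_n-4i),\qquad Z=\{q=0\}.
\]
Then $\bP[Z]\asymp d/\sqrt n$. No two points of $Z$ are adjacent, so $h_Z=n$ on $Z$. This example shows that all three estimates for equations have the right order.

\begin{itemize}
\item For Theorem~\ref{thm:main}, $\bE\sqrt{h_Z}=\sqrt n\,\bP[Z]\asymp d$.
\item For Theorem~\ref{thm:restriction}, take $r=1/n$. We have $q_\rho\not\equiv0$ as soon as one variable is free. Hence $\bP[q_\rho\not\equiv0]-\bP[q\ne0]\ge(1-1/e)\bP[Z]\asymp d\sqrt r$.
\item For Theorem~\ref{thm:half}, $\En(\one_Z)\ge n^{-1/2}\sum_S|S|\,\widehat{\one_Z}(S)^2=\bE h_Z/(2\sqrt n)\asymp d$.
\end{itemize}

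The PTF $\sgn(q^2-\frac12)$ has degree $2d$, and its sensitivity is $n$ on $Z$. So the rate $m^{-1/2}$ in Theorem~\ref{thm:ptf} is optimal, and the best constant in the tail bound lies between $cd$ and $Cd^2$.

\begin{rem}
The second factor of $d$ enters only through Lemma~\ref{lem:magnitude}, and it disappears once the size of $p$ is prescribed. Suppose $\theta\le|p(x)|<2\theta$. The event in \eqref{moves} then forces one of the PTFs $\sgn(p-i\theta/10)$, $|i|\le22$, to change its value. Using \eqref{NS} in place of Lemma~\ref{lem:magnitude}, the same proof gives
\[
\bP\big[s_f\ge m,\ \theta\le|p|<2\theta\big]\le\frac{Cd}{\sqrt m}\qquad\text{for every }\theta>0 .
\]
A version of Lemma~\ref{lem:magnitude} with $d$ in place of $d^2$ would give the optimal tail bound for all PTFs.
\end{rem}

\appendix

\section{Application: Rational approximation}

The least degree of a rational function that approximates $f$ within $1/3$ is, up to a constant factor, the postselected quantum query complexity of $f$ \cite{MdW}. Theorem~\ref{thm:half} bounds it from below in terms of the Fourier spectrum.

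\begin{corollary}
Let $R=p/q$, where $p,q$ are real of degree at most $d$ and $q$ has no zero on the cube. If $|R|\le1$, then $\En(R)\le4d$. If $|f-R|\le1/3$ for some $f:\cube\to\{-1,1\}$, then
\[
d\ge\frac1{16}\sum_S\sqrt{|S|}\,\widehat f(S)^2 .
\]
\end{corollary}

\begin{proof}
Let $\Pi(x)$ be the projection onto the vector $(p(x),q(x))$. If $|R|\le1$, then
\[
\|\Pi(x)-\Pi(y)\|^2=\frac{2(R(x)-R(y))^2}{(1+R(x)^2)(1+R(y)^2)}\ge\frac12(R(x)-R(y))^2 .
\]
So \eqref{contraction} and Theorem~\ref{thm:half} give $\En(R)\le4d$. In the second case apply this to $R'=\frac34R$, and note that $|f(x)-f(y)|\le2|R'(x)-R'(y)|$.
\end{proof}

For Majority this recovers the known optimal bound $d=\Omega(\log n)$ (see \cite{She}), without symmetrization or approximation theory in one variable.

\section{Application: Eigenspaces of local Hamiltonians}

Lemma~\ref{lem:rank} does not need commutativity. Expand operators on $(\C^2)^{\otimes n}$ as $A=\sum_\sigma\widehat A(\sigma)\sigma$ over Pauli strings, as in \cite{MO}. Let $|\sigma|$ be the number of factors of $\sigma$ different from the identity.

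\begin{corollary}
Let $H$ be Hermitian with $\widehat H(\sigma)=0$ for $|\sigma|>d$, and let $\Pi$ be the projection onto one of its eigenspaces. Then
\[
\sum_\sigma\sqrt{|\sigma|}\,|\widehat\Pi(\sigma)|^2\le3d .
\]
In particular, the total influence $\sum_\sigma|\sigma|\,|\widehat\Pi(\sigma)|^2$ is at most $3d\sqrt n$.
\end{corollary}

\begin{proof}
On each qubit $j$, independently choose a uniform nonidentity Pauli matrix with a uniform sign, and call it $\tau_j$. Put $\mathcal N=\sum_j(I-\tau_j)/2$, and let $P_k$ be its spectral projection onto $(-\infty,k]$. If $\lambda$ is the eigenvalue in question, then $H-\lambda I$ satisfies \eqref{band} and has range projection $I-\Pi$.

The maps $\mathcal D_j=-\frac12[\tau_j,\cdot\,]$ are self-adjoint for the Hilbert--Schmidt inner product. They commute, their eigenvalues are $0,\pm1$, and their sum is $\mathcal D=[\mathcal N,\cdot\,]$. Computing in an eigenbasis of $\mathcal N$ and using Lemma~\ref{lem:rank},
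\[
\big\langle\Pi,|\mathcal D|\,\Pi\big\rangle=\sum_k\|P_k\Pi-\Pi P_k\|^2\le2^nd .
\]
Averaging over the signs of the $\tau_j$ replaces $|\mathcal D|$ by the function $w\mapsto\beta_w$ of the operator $\sum_j\mathcal D_j^2$. A Pauli string $\sigma$ is an eigenvector of this operator. Its eigenvalue $w$ is the number of $\tau_j$ that anticommute with $\sigma$, so $w\le|\sigma|$ and $\bE w=2|\sigma|/3$. For $\sigma\ne I$ it follows that
\[
\bE\beta_w\ge\frac{\bE w}{\sqrt{3|\sigma|}}\ge\frac{\sqrt{|\sigma|}}3 .
\]
Since $\|\sigma\|^2=2^n$, the first bound follows. The second follows from $|\sigma|\le\sqrt{n|\sigma|}$.
\end{proof}

\end{document}
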